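# A short proof of the semipositivity theorem for reducible fiber spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Kawamata's theorem that $R^qf_*\omega_{X/Y}(B)$ is locally free and nef for a simple normal crossing pair $(X,B)$ with unipotent monodromy. The proof rests on classical Hodge theory and on Kollár's torsion-freeness and vanishing theorem for smooth varieties. It uses no mixed Hodge theory, no Hodge modules, no nilpotent orbit theorem and no curvature computation. The case of smooth $X$ is proved, not assumed.

## 1. Introduction

We work over $\mathbf C$. Let $(X,B)$ be a projective *simple normal crossing (snc) pair* in the sense of [Ka2]. This means the following.

- $X$ is reduced and equidimensional, with normal crossing singularities and smooth components $X_a$.
- $B$ is a reduced Cartier divisor containing no component of any $X_I=\bigcap_{a\in I}X_a$.
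- On each $X_I$, the divisors cut out by $B$ and by the $X_a$ with $a\notin I$ together form an snc divisor.

The *strata* of $(X,B)$ are the components of the $X_I$ and of the intersections of components of $B|_{X_I}$.

**Theorem** ([Ka2, Theorem 1.1]). *Let $f:X\to Y$ be a morphism to a smooth irreducible projective variety, $C\subset Y$ an snc divisor, $Y^o=Y\setminus C$, and $q\ge0$. Suppose that for every stratum $Z$ of $(X,B)$:*

1. *$Z\to Y$ is surjective, and smooth over $Y^o$;*
2. *the local system $y\mapsto H^{\dim Z-\dim Y+q}(Z_y,\mathbf C)$ on $Y^o$ has unipotent local monodromy along $C$.*

*Then $R^qf_*\omega_{X/Y}(B)$ is locally free and nef.*

Kawamata also assumes that the strata have connected fibers. We do not need this.

### Known proofs

For smooth $X$ and $B=0$, the theorem is due to Fujita [Ft], Kawamata [Ka1], Kollár [Ko2] and Nakayama [N]. Fujino [Fn2] added the boundary. In general there are the following proofs.

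- Kawamata [Ka2] constructs a variation of mixed Hodge structure and reduces to the smooth case.
- Fujino and Fujisawa [FF1, FF2] use variations of mixed Hodge structure on cohomology with compact support.
- Fujino, Fujisawa and Saito [FFS] give the shortest proof I know. They use mixed Hodge modules to show that a weight spectral sequence splits and degenerates. They then use the asymptotic Hodge theory of Schmid and Cattani–Kaplan–Schmid.

The last three papers also prove refinements that are not treated here, such as a weaker monodromy hypothesis and analytic versions.

In the smooth case, nefness has other proofs (for example [Fn1, Y]) once the Hodge bundle is known to extend as a vector bundle. That extension is usually taken from Schmid's nilpotent orbit theorem. It has also been obtained from weak semistable reduction and mixed Hodge complexes [Ka3], and from curvature and $L^2$ estimates [Dg, Fs].

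### What is new

The statement is known, and the contribution is the proof. Three short arguments replace the machinery above.

1. **Splitting.** The Laplacian of the complex of Gysin maps is holomorphic and self-adjoint, so its eigenvalues are constant. The splitting it defines therefore extends across $C$ (Lemma 2).
2. **Degeneration.** This reduces to a rank count on one general fiber, which we do with antiholomorphic forms (Proposition 3).
3. **Local freeness from nefness.** The Hodge bundle is nef on a birational model where its map to a Grassmann bundle is regular. This forces the map to be regular on $Y$ itself (Proposition 5).

The first two replace mixed Hodge theory. The third replaces the nilpotent orbit theorem.

Several ideas are borrowed. The filtration by strata comes from [Ka2], and the statement of Proposition 3 is contained in [FFS, Corollary 1]. Lemmas 1 and 4 are versions of known descriptions of $R^qg_*\omega_Z$ [Ka1, Ko2, N, T], which we prove directly. For the induction on hyperplane sections, compare [KK]. The use of antiholomorphic forms as functorial representatives of $H^i(\mathcal O)$ is classical. The fiber product trick is Viehweg's [V], and its combination with vanishing is due to Kollár [Ko1].

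### Results used

We use textbook material freely: Hodge decomposition, hard Lefschetz, relative Kodaira vanishing, Grothendieck duality, resolution of singularities and GAGA. Sheaves are taken in the analytic topology.

A *$Y$-manifold* is a smooth projective equidimensional scheme $Z$, possibly disconnected, with a morphism $g:Z\to Y$ that is surjective on each component. We always write $e=\dim Z-\dim Y$. We quote two further results.

**(K)** [Ko1, Theorem 2.1] *For a $Y$-manifold $Z$, every $R^qg_*\omega_Z$ is torsion-free, and $H^j(Y,A\otimes R^qg_*\omega_Z)=0$ for $A$ ample and $j>0$.*

This concerns only smooth varieties without boundary. Its proof uses the Hodge decomposition on cyclic covers and no variations of Hodge structure.

**(D)** [D, II, §§3, 5, 6] *Let $D$ be a normal crossing divisor in a complex manifold $T$, and let $V$ be a local system on $T\setminus D$ with unipotent local monodromy. Then $V\otimes\mathcal O$ has a unique extension to a vector bundle $\bar V$ on $T$ whose connection has logarithmic poles and nilpotent residues. Moreover,*
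$$H^i(T\setminus D,V)=\mathbb H^i\big(T,\Omega_T^\bullet(\log D)\otimes\bar V\big).$$

This is the logarithmic Poincaré lemma, and it involves no Hodge theory. Locally $\bar V$ has a frame of sections
$$\exp\Big(-\tfrac1{2\pi\sqrt{-1}}\sum_j N_j\log t_j\Big)v ,\tag{1}$$
where $v$ is multivalued and flat, and $N_j$ is the logarithm of the monodromy around the branch $t_j=0$. The extension commutes with tensor products. It also commutes with pull-back whenever the preimage of $D$ is a normal crossing divisor.

## 2. An extension criterion

For a projective morphism $g:Z\to Y$ and a coherent sheaf $\mathcal G$ on $Z$, put
$$M_i(\mathcal G)=\mathcal Ext_Y^{-i}(Rg_*\mathcal G,\mathcal O_Y),\qquad M_i(Z)=M_i(\mathcal O_Z).$$
These functors are contravariant in $\mathcal G$ and give long exact sequences. There is a natural pairing $M_i(\mathcal G)\otimes R^ig_*\mathcal G\to\mathcal O_Y$. At a general point $y$, it identifies the fiber of $M_i(\mathcal G)$ with $H^i(Z_y,\mathcal G|_{Z_y})^*$. If $Z$ is Gorenstein and equidimensional and $\mathcal G$ is invertible, Grothendieck duality gives
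$$M_i(\mathcal G)=R^{e-i}g_*(\omega_{Z/Y}\otimes\mathcal G^{-1}).\tag{2}$$

Now let $Z$ be a $Y$-manifold, smooth over a dense Zariski open set $U\subset Y$. By (K), the sheaf $M_i(Z)$ is torsion-free, and so it vanishes unless $0\le i\le e$. Let $V_i(Z)$ be the local system on $U$ with fibers $H^i(Z_y,\mathbf C)^*$. The surjections $H^i(Z_y,\mathbf C)\to H^i(Z_y,\mathcal O)$ make $M_i(Z)|_U$ a holomorphic subbundle of $V_i(Z)\otimes\mathcal O_U$.

Fix a very ample class $\ell$ on $Z$, and let $0\le i\le e$. By hard Lefschetz, the formula
$$\hat\alpha(\eta)=\int_{Z_y}\alpha\wedge\eta\wedge\ell^{e-i}$$
defines a flat isomorphism $\alpha\mapsto\hat\alpha$ from $H^i(Z_y,\mathbf C)$ to $V_i(Z)_y$. It carries the holomorphic $i$-forms onto the fiber of $M_i(Z)$. The Hermitian form
$$\langle\hat\alpha,\hat\beta\rangle=(\sqrt{-1})^{i^2}\,\hat\alpha(\bar\beta)=(\sqrt{-1})^{i^2}\int_{Z_y}\alpha\wedge\bar\beta\wedge\ell^{e-i}\tag{3}$$
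is flat on $V_i(Z)$ and positive definite on $M_i(Z)|_U$. We use it as the metric on $M_i(Z)|_U$.

A morphism $h:Z'\to Z$ of $Y$-manifolds induces $h_*:M_i(Z')\to M_i(Z)$. Where both are smooth over $Y$, we have $(h_*u)(\bar\beta)=u(\overline{h^*\beta})$. Hence
$$\text{the adjoint of }h_*\text{ is }h^*:\hat\beta\mapsto\widehat{h^*\beta},\text{ which is holomorphic.}\tag{4}$$

**Lemma 1.** *Let $\Omega\subset Y$ be open. A holomorphic section $s$ of $M_i(Z)$ on $\Omega\cap U$ extends to $\Omega$ if and only if $\|s\|^2$ is locally integrable on $\Omega$. The extension is unique.*

*Proof.* Uniqueness follows from torsion-freeness. Shrinking $U$ changes neither condition. We use induction on $e-i$.

Let $e=i$. After locally trivializing $\omega_Y$, the section $s$ is a holomorphic form $\sigma$ of top degree on $g^{-1}(\Omega\cap U)$. By Fubini's theorem and properness, $\|s\|^2$ is locally integrable exactly when $\sigma$ is locally $L^2$ on $g^{-1}(\Omega)$. This holds exactly when $\sigma$ extends holomorphically.

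Let $e>i$, and let $h:W\hookrightarrow Z$ be a general hyperplane section of class $\ell$. By Bertini's theorem $W$ is a $Y$-manifold. We polarize it by $\ell|_W$ and shrink $U$ so that $W$ is smooth over $U$. In the exact sequence
$$M_i(W)\xrightarrow{h_*}M_i(Z)\to M_i(\mathcal O_Z(-W))=R^{e-i}g_*\omega_{Z/Y}(W),$$
the last term is zero by relative Kodaira vanishing. So $h_*$ is surjective.

By (3), $h^*$ is an isometric embedding. By (4), it follows that $h_*h^*=1$ and that $h_*$ does not increase norms.

If $s$ is locally $L^2$, so is $h^*s$. Then $h^*s$ extends by induction, and hence so does $s=h_*h^*s$. Conversely, if $s$ extends, then locally $s=h_*u$ for a section $u$ of $M_i(W)$. By induction $u$ is locally $L^2$, and hence so is $s$. ∎

## 3. Reduction to the strata

This section uses only hypothesis 1 of the theorem. Put $d=\dim X-\dim Y$. Let $Z_p$ be the disjoint union of the strata of codimension $p$ in $X$. It is a $Y$-manifold of relative dimension $d-p$. There is a standard resolution
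$$0\to\mathcal O_X(-B)\to\mathcal O_{Z_0}\to\mathcal O_{Z_1}\to\cdots\tag{5}$$
whose differentials are signed sums of restriction maps.

We recall its construction (compare [FFS, §2.2]). The Mayer–Vietoris resolution of $\mathcal O_X$, tensored with $\mathcal O_X(-B)$, has terms $\bigoplus_{|I|=k+1}\mathcal O_{X_I}(-B)$. If $D_j$ are the components of $B|_{X_I}$, then $\mathcal O_{X_I}(-B)$ is in turn resolved by the complex of alternating cochains
$$K_I=\Big[\mathcal O_{X_I}\to\bigoplus\mathcal O_{D_j}\to\bigoplus\mathcal O_{D_j\cap D_k}\to\cdots\Big].$$
For $I\subset J$, each component of $B|_{X_J}$ lies in exactly one component of $B|_{X_I}$. Restriction of cochains therefore gives chain maps $K_I\to K_J$, compatible with composition. The total complex of the resulting double complex gives (5).

Applying $M_\bullet$ to (5) gives a spectral sequence of coherent sheaves on $Y$:
$$E^1_{p,i}=M_i(Z_p)\ \Longrightarrow\ M_{p+i}(\mathcal O_X(-B))=R^{d-p-i}f_*\omega_{X/Y}(B).\tag{6}$$
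Its first differential $\delta:M_i(Z_p)\to M_i(Z_{p-1})$ is a signed sum of maps $h_*$, where $h$ runs over inclusions of strata.

**Lemma 2.** *$E^2_{p,i}$ is isomorphic to a direct summand of $M_i(Z_p)$. In particular, it is torsion-free.*

*Proof.* Give $M=\bigoplus_pM_i(Z_p)$ the orthogonal sum metric over $Y^o$. By (4), the adjoint $\delta^*$ is holomorphic on $Y^o$. So is
$$\Delta=\delta\delta^*+\delta^*\delta.$$
Since $\Delta$ is self-adjoint, the coefficients of its characteristic polynomial are real-valued holomorphic functions. Hence they are constant. Let $\Lambda$ be the constant set of eigenvalues. Then
$$\|\delta^*s\|^2\le\|\delta^*s\|^2+\|\delta s\|^2=\langle\Delta s,s\rangle\le(\max\Lambda)\,\|s\|^2 .\tag{7}$$
By Lemma 1, $\delta^*$ extends to an endomorphism of $M$ on all of $Y$. Thus $\Delta$ extends too.

As $M$ is torsion-free, identities between these endomorphisms hold on $Y$ if they hold on $Y^o$. So $\prod_{\lambda\in\Lambda}(\Delta-\lambda)=0$, and $\Delta$ preserves the grading and commutes with $\delta$ and $\delta^*$. Therefore
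$$M=\bigoplus_{\lambda\in\Lambda}\ker(\Delta-\lambda)$$
as a complex. A summand with $\lambda\ne0$ is acyclic, because $\delta^*/\lambda$ is a contracting homotopy. On $\ker\Delta$ we have $\delta=0$, by (7). The homology of $M$ is thus its graded direct summand $\ker\Delta$. ∎

**Proposition 3.** *The sheaf $R^qf_*\omega_{X/Y}(B)$ has a finite filtration whose $p$-th graded piece is a direct summand of $R^qf_*\omega_{Z_p/Y}$.*

*Proof.* By (2), $M_{d-q-p}(Z_p)=R^qf_*\omega_{Z_p/Y}$. By Lemma 2, it therefore suffices to show that (6) degenerates at $E^2$.

Let $y\in Y^o$ be general. By generic flatness, (5) stays exact on $X_y$. So $H^*(X_y,\mathcal O_{X_y}(-B))$ is computed by the double complex of smooth forms $\mathcal A^{0,i}(Z_{p,y})$, whose differentials are $\bar\partial$ and the signed restrictions.

The conjugates of holomorphic forms make up a double subcomplex $\overline{H^0(Z_{p,y},\Omega^i)}$ on which $\bar\partial=0$. By the Hodge decomposition, its inclusion is an isomorphism on $\bar\partial$-cohomology, and hence on total cohomology. Thus
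$$\sum_m\dim H^m(X_y,\mathcal O_{X_y}(-B))=\sum_{p,i}\dim H^p\big(H^i(Z_{\bullet,y},\mathcal O)\big).$$
The left side is the total rank of $E^\infty$. The right side is the total rank of $E^2$.

Suppose some differential $d^r$ with $r\ge2$ is nonzero, and take $r$ minimal. Its target is a term of $E^r=E^2$, so it is torsion-free. The image of $d^r$ then has positive rank, and the total rank drops. This is a contradiction. ∎

## 4. The smooth case

Let $Z$ be a $Y$-manifold that is smooth over $Y^o$, and let $0\le i\le e$.

Suppose $V$ is a local system on $Y^o$ with unipotent local monodromy and $F\subset V\otimes\mathcal O_{Y^o}$ is a subbundle. We write $\bar F\subset\bar V$ for the sheaf of sections that lie in $F$ over $Y^o$. If $F$ extends to a subbundle of $\bar V$, that subbundle is $\bar F$. We do not assume that it does.

**Lemma 4.** *Let $P$ be an idempotent endomorphism of the local system $V_i(Z)$ that preserves $M_i(Z)|_{Y^o}$. Suppose its image $V$ has unipotent local monodromy, and put $F=P(M_i(Z)|_{Y^o})$. Then $\bar F$ is a direct summand of $M_i(Z)$. If $P=1$, then $\bar F=M_i(Z)$.*

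*Proof.* We extend the inclusion of $F$ and the projection $P$ to maps
$$\bar F\to M_i(Z)\to\bar F.$$
This suffices, because neither sheaf has nonzero sections supported on $C$.

*The first map.* The form (3) is flat. So by (1), for a local section $s$ of $\bar F$, the function $\|s\|^2$ is locally bounded by a polynomial in the $\big|\log|t_j|\big|$. It is therefore locally integrable. By Lemma 1, $s$ extends to a section of $M_i(Z)$.

*The second map.* Let $s$ be a local section of $M_i(Z)$. We must show that $Ps$ extends to a section of the vector bundle $\bar V$. By Hartogs' theorem it suffices to work near a smooth point of $C$. So let $\Omega$ be a polydisc in which $C=\{t_1=0\}$.

We may assume that $D=g^{-1}(C)_{\rm red}$ is an snc divisor. Indeed, a log resolution $\mu$ that is an isomorphism over $Y^o$ satisfies $R\mu_*\mathcal O=\mathcal O_Z$, so it does not change $M_i(Z)$. Put $T=g^{-1}(\Omega)$.

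The set $\Omega\setminus C$ is homotopy equivalent to a circle, so local systems on it have no cohomology in degrees $\ge2$. Hence the Leray edge map
$$H^i(T\setminus D,g^{-1}V)\to H^0(\Omega\setminus C,R^ig_*\mathbf C\otimes V)=\operatorname{Hom}_{\Omega\setminus C}(V_i(Z),V)$$
is surjective. Choose a class $\xi$ that maps to $P$. By (D) and projection of the de Rham complex onto its term of degree zero, we have maps
$$H^i(T\setminus D,g^{-1}V)=\mathbb H^i\big(T,\Omega^\bullet_T(\log D)\otimes g^*\bar V\big)\to H^i(T,g^*\bar V)\to H^0(\Omega,R^ig_*\mathcal O_Z\otimes\bar V).$$
Let $\xi'$ be the image of $\xi$. Over $\Omega\setminus C$, it is the image of $P$ under $R^ig_*\mathbf C\to R^ig_*\mathcal O_Z$. Pairing $s$ with $\xi'$ therefore gives a section of $\bar V$ on $\Omega$ that extends $Ps$. ∎

**Proposition 5.** *If $V_i(Z)$ has unipotent local monodromy, then $M_i(Z)$ is locally free and nef.*

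*Proof.* Put $V=V_i(Z)$ and $F=M_i(Z)|_{Y^o}$. By Lemma 4, $M_i(Z)=\bar F$.

*Step 1: if $\bar F$ is a subbundle of $\bar V$, then it is nef.*

For $m\ge1$, take the $m$-fold fiber power of $g^{-1}(Y^o)$ over $Y^o$. Compactify it and resolve singularities to obtain a $Y$-manifold $Z^{(m)}$. The Künneth projector of $V_{mi}(Z^{(m)})$ onto $V^{\otimes m}$ preserves $M_{mi}(Z^{(m)})|_{Y^o}$ and maps it onto $F^{\otimes m}$.

Now $\bar F^{\otimes m}$ is a subbundle of $\bar V^{\otimes m}=\overline{V^{\otimes m}}$, so it equals $\overline{F^{\otimes m}}$. By Lemma 4, it is a direct summand of $M_{mi}(Z^{(m)})$.

Let $A$ be very ample on $Y$, and put $L=\omega_Y\otimes A^{\dim Y+1}$. By (2), (K) and Castelnuovo–Mumford regularity, $M_{mi}(Z^{(m)})\otimes L$ is globally generated. Hence so is $\bar F^{\otimes m}\otimes L$. Thus on $\mathbf P(\bar F)$, the line bundle $\mathcal O(m)$ twisted by the pull-back of $L$ is globally generated. Since $L$ does not depend on $m$, letting $m\to\infty$ shows that $\mathcal O(1)$ is nef.

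*Step 2: $\bar F$ is a subbundle of $\bar V$.*

Let $G\to Y$ be the Grassmann bundle of subspaces of $\bar V$ of dimension $\operatorname{rk}F$, and let $S$ be its tautological subbundle. The bundle $F$ defines a section of $G$ over $Y^o$. This section is algebraic by GAGA, because $\bar F=M_i(Z)$ is a coherent subsheaf of $\bar V$. Let $\Gamma\subset G$ be the closure of its image.

Choose a projective resolution $\rho:Y'\to\Gamma$ that is an isomorphism over $Y^o$ and for which $Y'\setminus Y^o$ is an snc divisor. The family $g^{-1}(Y^o)\to Y^o$ also compactifies to a $Y'$-manifold, with the same $V$ and $F$. The extension (D) of $V$ to $Y'$ is the pull-back of $\bar V$, and $\rho^*S$ is a subbundle of it that extends $F$. By Step 1 applied over $Y'$, the bundle $\rho^*S$ is nef. Hence $\det S|_\Gamma$ is nef.

But $\det S$ has negative degree on every curve in a fiber of $G\to Y$. So $\Gamma\to Y$ contracts no curve. It is therefore finite and birational, and hence an isomorphism, as $Y$ is normal. Thus $S|_\Gamma$ is a subbundle of $\bar V$ that extends $F$, and it equals $\bar F$. ∎

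## 5. Proof of the theorem

Let $Z$ be a stratum, of relative dimension $e$ over $Y$. By (2),
$$R^qf_*\omega_{Z/Y}=M_{e-q}(Z),$$
and this is zero if $q>e$. If $q\le e$, Poincaré duality identifies $V_{e-q}(Z)$ with the local system $y\mapsto H^{e+q}(Z_y,\mathbf C)$. This has unipotent local monodromy by hypothesis 2. By Proposition 5, $R^qf_*\omega_{Z/Y}$ is a nef vector bundle.

Direct summands and extensions of nef vector bundles are nef vector bundles [L, Theorem 6.2.12]. By Proposition 3, $R^qf_*\omega_{X/Y}(B)$ is therefore locally free and nef. ∎
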